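\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title[Quantitative entropy theory for singular flows]{Sharp quantitative entropy theory for sectional and multi-singular hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sectional hyperbolic sets are known to be robustly entropy expansive and to have continuously varying topological entropy. We prove quantitative forms of both facts, for $C^1$ flows in any dimension and for the larger class of multi-singular hyperbolic sets. A Bowen ball of length $t$ is covered by $t^{C\log(1/\eps)}$ Bowen balls of radius $\eps$. The entropy of an isolated set has modulus of continuity $|\log\xi|^{-\beta}$, and it is H\"older continuous where it is positive. If the entropy is $h$, there are $m$ ergodic measures of maximal entropy, and the weak eigenvalues at the singularities have modulus at most $\lambda$, then every exponent $\alpha\le1$ with $\alpha<h/(m\lambda)$ is allowed. Sectional hyperbolic examples show that the covering bound and the threshold $h/(m\lambda)$ are optimal, and that no universal $\beta$ exists.
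\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The attractor that Lorenz found numerically in 1963 \cite{Lo} contains an equilibrium on which regular orbits accumulate. Orbits can spend an arbitrarily long time near this point, and the attractor is neither uniformly hyperbolic nor structurally stable; see \cite{GW} for its geometric model. The weaker hyperbolicity that it does have was identified by Morales, Pacifico and Pujals \cite{MPP}. In arbitrary dimension it is called \emph{sectional hyperbolicity} \cite{MM}: there is a dominated splitting $E^s\oplus F^{cu}$ such that $E^s$ is uniformly contracted and the area of every plane in $F^{cu}$ is uniformly expanded. Bonatti and da Luz \cite{BD} later introduced multi-singular hyperbolicity, which allows singularities of different indices and describes an open and dense set of star flows.

Pacifico, F.~Yang and J.~Yang \cite[Theorems A and B]{PYY1} proved that a sectional hyperbolic set with hyperbolic singularities is robustly entropy expansive, and that its topological entropy is continuous in the $C^1$ topology. In \cite{PYY2} they extended both results to multi-singular hyperbolic sets, the second one for isolated sets of positive entropy. With Zheng \cite{PYYZ} they proved robust Komuro expansivity. They also showed there that the number of periodic orbits is comparable to $e^{ht}/t$ in a class of entropy $h>0$ whose periodic orbits are homoclinically related. For upper semi-continuity of the metric entropy of singular flows, see also \cite{SYY,LTTY}.

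These expansivity and continuity theorems give no rates. They do not bound the complexity of a Bowen ball of finite length, nor the change of entropy under a perturbation of given size. For Anosov flows the second question is answered through structural stability \cite{KKPW}, which is not available here. In this paper we answer both questions.

Let $M$ be a closed Riemannian manifold and $X$ a $C^1$ vector field with flow $X_t$. The \emph{linear Poincar\'e flow} $\psi_t$ is the orthogonal projection of $DX_t$ to the normal bundle $\cN=X^\perp$ over the regular points. A hyperbolic singularity $\sigma$ in a compact invariant set $\Lambda$ is \emph{active} if both $W^s(\sigma)\setminus\{\sigma\}$ and $W^u(\sigma)\setminus\{\sigma\}$ meet $\Lambda$.

\begin{definition}\label{d.msh}
A compact invariant set $\Lambda$ whose singularities are hyperbolic is \emph{multi-singular hyperbolic} if over its regular points there is a continuous $\psi_t$-invariant splitting $\cN=E\oplus F$, of constant dimensions, such that:
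\begin{enumerate}
\item $\|\psi_t|E_p\|\,\|\psi_{-t}|F_{X_t(p)}\|$ decays exponentially as $t\to+\infty$, uniformly in $p$.
\item For every neighborhood $V$ of the singularities there are $C,\gamma>0$ such that each of these two factors is at most $Ce^{-\gamma t}$ whenever $t\ge0$ and $p,X_t(p)\in\Lambda\setminus V$.
\item At each active singularity, $DX(\sigma)$ has an invariant splitting $E^{ss}\oplus E^c\oplus E^{uu}$ of dimensions $\dim E$, $1$, $\dim F$. If $\lambda^c_\sigma$ is the eigenvalue on $E^c$, the eigenvalues have real part less than $-|\lambda^c_\sigma|$ on $E^{ss}$ and greater than $|\lambda^c_\sigma|$ on $E^{uu}$. Moreover $W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$ if $\lambda^c_\sigma<0$, and $W^{uu}(\sigma)\cap\Lambda=\{\sigma\}$ if $\lambda^c_\sigma>0$.
\end{enumerate}
\end{definition}

This is the definition of \cite{CLYZ,PYYZ}, except that (3) is required only at active singularities. It therefore includes every sectional hyperbolic set with hyperbolic singularities (Lemma~\ref{l.sectional}).

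For a vector field $Y$, a \emph{$Y$-segment} is a solution $x:[0,t]\to M$ of $Y$, and $|x|=t$ is its length. Extending segments as constants after their final time, we put
$$
d(x,y)=\max\Big\{\big||x|-|y|\big|,\ \sup_{t\ge0}d(x(t),y(t))\Big\}.
$$
For a family $\cF$ of segments, $\cov(\cF,\eps)$ is the least number of subfamilies of diameter at most $\eps$ that cover it. The \emph{Bowen ball} $B(x,\delta)$ consists of all $Y$-segments $y$ with $|y|=|x|$ and $d(x,y)\le\delta$.

\begin{main}\label{m.A}
Let $\Lambda$ be a multi-singular hyperbolic set of a $C^1$ vector field $X$. There are $\delta,C>0$, a neighborhood $U$ of $\Lambda$ and a $C^1$ neighborhood $\cU$ of $X$ such that
$$
\cov\big(B(x,\delta),\eps\big)\le t^{\,C\log(1/\eps)}
$$
for every $Y\in\cU$, every $Y$-segment $x$ in $U$ of length $t\ge2$, and every $\eps\in(0,1/2]$.
\end{main}

Subexponential growth in $t$ of the left side already gives robust entropy expansiveness, so Theorem~\ref{m.A} contains \cite[Theorem A]{PYY1}.

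Suppose now that $\Lambda$ is \emph{isolated}, that is, it is the maximal invariant set in a compact neighborhood $U$, which we take small. For $Y$ near $X$, let $\Lambda_Y$ be the maximal invariant set of $Y$ in $U$ and let $h(Y)$ be its topological entropy. Let $N_Y(t,\eps)$ be the covering number at scale $\eps$ of the family of all $Y$-segments of length $t$ in $U$.

\begin{main}\label{m.B}
Let $\Lambda$ be an isolated multi-singular hyperbolic set of $X$. There is $\beta>0$ such that, for every small $\eps>0$, there are $C>0$ and a $C^1$ neighborhood $\cU$ of $X$ with the following properties for all $Y\in\cU$ and $t\ge1$.
\begin{enumerate}
\item $e^{h(Y)t}\le N_Y(t,\eps)\le e^{h(Y)t+Ct^{1-\beta}}$.
\item If $h(X)>0$, then $N_Y(t,\eps)\le Ct^{m-1}e^{h(Y)t}$ for an integer $m$ independent of $Y$ and $t$. If $X|_\Lambda$ has finitely many ergodic measures of maximal entropy, one can take $m$ to be their number.
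\end{enumerate}
\end{main}

This leads to moduli of continuity. They hold on a $C^1$ neighborhood but involve only the $C^0$ norm, which we denote by $\|\cdot\|$. Let $\lambda$ be the maximum of $|\lambda^c_\sigma|$ over the active singularities, with $\lambda=0$ if there are none.

\begin{main}\label{m.C}
Let $\Lambda$ be an isolated multi-singular hyperbolic set of $X$.
\begin{enumerate}
\item There are $C,\beta>0$ such that, for all $Y\ne Z$ in a $C^1$ neighborhood of $X$,
$$|h(Y)-h(Z)|\le C\,\big|\log\|Y-Z\|\big|^{-\beta}.$$
\item If $h(X)>0$, there are $C,\alpha>0$ such that, for all $Y,Z$ in a $C^1$ neighborhood of $X$,
$$|h(Y)-h(Z)|\le C\,\|Y-Z\|^{\alpha}.$$
If $X|_\Lambda$ has $m<\infty$ ergodic measures of maximal entropy, one can take any $\alpha\in(0,1]$ with $\alpha m\lambda<h(X)$. In particular the entropy is Lipschitz near $X$ when $h(X)>m\lambda$.
\end{enumerate}
\end{main}

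No transitivity or genericity is assumed. The estimates are optimal already for sectional hyperbolic sets, in the following sense.

\begin{main}\label{m.D}
Let $r\ge1$ be an integer.
\begin{enumerate}
\item There are a sectional hyperbolic set $\Lambda$ of a $C^r$ vector field in dimension four and $c>0$ with the following property. For every neighborhood $U$ of $\Lambda$, every $\delta>0$ and every sufficiently small $\eps$, there are segments $x$ in $U$ of arbitrarily large length $t$ with $\cov(B(x,\delta),\eps)\ge t^{\,c\log(1/\eps)}$.
\item Let $h,\lambda>0$, $m\ge1$ and $\alpha>h/(m\lambda)$. In dimension three there are smooth vector fields $X,W$ and an isolated sectional hyperbolic set of $X$ with these values of $h(X),\lambda,m$, such that $(h(X+\xi W)-h(X))/\xi^\alpha\to\infty$ as $\xi\downarrow0$.
\item Let $\beta>0$. In dimension four there are $C^r$ vector fields $X,W$ and an isolated sectional hyperbolic set of $X$ such that $h(X)=0$ and $h(X+\xi W)\,|\log\xi|^{\beta}$ is unbounded as $\xi\downarrow0$.
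\end{enumerate}
\end{main}

Exponents $\alpha>1$ are excluded by $h((1+\xi)X)=(1+\xi)h(X)$. We do not decide the endpoint $\alpha=h(X)/(m\lambda)$, and we do not treat non-hyperbolic singularities.

We now describe the proofs. In Section~\ref{s.exp} we cut orbits into pieces, each containing at most one long passage near a singularity. As in Shilnikov's boundary value problem \cite{Sh}, a piece is described by its stable coordinate at the start and its unstable coordinate at the end. In these coordinates all pieces contract uniformly, and a singularity affects only the travel time. This yields Theorem~\ref{m.A}, without linearization or fake foliations.

In Section~\ref{s.growth} we prove Theorem~\ref{m.B}. Segments that can be freely concatenated cannot be much more numerous than $e^{h(Y)t}$, as in Katok's horseshoe argument \cite{K}. For part (1) we concatenate segments inside their passages near singularities. For part (2) we use times of Pliss type, in the spirit of strong positive recurrence \cite{BCS}.

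Section~\ref{s.cont} proves the H\"older estimate. Passages longer than $T$ have frequency $O(e^{-hT/m})$, and shorter ones survive perturbations of size about $e^{-\lambda T}$. The first fact is analogous to Lind's estimate for a forbidden word \cite{Li}. H\"older exponents proportional to the entropy are also known in one-dimensional dynamics; see \cite{DM}. The examples are built in the Appendix.

\section{Preliminaries}\label{s.prelim}

The letters $C$ and $c$ denote positive constants that do not depend on the fields in $\cU$ or on the segments considered. We shrink $U$ and $\cU$ finitely many times, and keep $\cU$ convex.

\subsection{Sectional hyperbolic sets}

\begin{lemma}\label{l.sectional}
A sectional hyperbolic set with hyperbolic singularities satisfies Definition~\ref{d.msh}.
\end{lemma}

\begin{proof}
The $E^s$ component of $X$ is a bounded invariant section, so it vanishes and $X\in F^{cu}$. Let $E$ be the projection of $E^s$ to $\cN$, and let $F=F^{cu}\cap\cN$. Then $\|\psi_t|E\|\le C\|DX_t|E^s\|$ and $\|\psi_{-t}|F\|\le\|DX_{-t}|F^{cu}\|$. For $v\in F_p$, area expansion gives $|\psi_tv|\,|X(X_tp)|\ge ce^{\gamma t}|v|\,|X(p)|$. This proves (1) and (2).

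At a singularity put $E^{ss}=E^s_\sigma$. Along $W^{ss}(\sigma)$ the direction of $X$ tends to $E^{ss}$, so $W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$. If $\sigma$ is active, $F^{cu}_\sigma$ must therefore carry an eigenvalue with negative real part. Sectional expansion and domination now give (3).
\end{proof}

\subsection{Orbits near a singularity}
From now on $\Lambda$ is multi-singular hyperbolic. At each singularity $\sigma\in\Lambda$ fix a chart and write $A=DX(\sigma)$. If $\sigma$ is active, fix
$$|\lambda^c_\sigma|<\lambda_\sigma<\nu_\sigma,$$
with $\nu_\sigma$ smaller than the moduli of the real parts of all other eigenvalues. Let $\lambda_-$ and $\lambda_+$ be the minimum and maximum of the $\lambda_\sigma$. If no singularity is active, let $\lambda_-=\lambda_+$ be any positive number. Thus $\lambda_+$ can be taken arbitrarily close to $\lambda$.

For $\rho\in\{\pm\lambda_\sigma,\pm\nu_\sigma\}$, split a vector as $w=w^-+w^+$ according to the eigenvalues with real part below and above $\rho$. Choose Euclidean norms for which $A-\rho$ has negative and positive definite symmetric part on the two subspaces, and put $\varphi_\rho(w)=|w^+|-|w^-|$.

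Let $V_\sigma$ be a small open ball centered at $\sigma$, and $V=\bigcup V_\sigma$. We write $2V$ and $\frac12V$ for the unions of the concentric balls of twice and half the radius. Let $x,y$ be segments of length $\tau$ in $2V_\sigma$, of fields $Y,Z\in\cU$, and put $w=y-x$ and $\xi=\|Y-Z\|$. Then $|\dot w-Aw|\le\eta|w|+C\xi$, where $\eta$ is as small as we wish if $V$ and $\cU$ are small. Variation of constants, forward on the stable space and backward on the unstable space, gives
\begin{equation}\label{e.hyp}
|w(t)|\le C\big(e^{-ct}|w(0)|+e^{-c(\tau-t)}|w(\tau)|+\xi\big).
\end{equation}
If $\sigma$ is active, differentiating $|w^\pm|$ gives, for almost every $t$,
\begin{equation}\label{e.cone}
\tfrac{d}{dt}\varphi_\rho(w)\ge\rho\,\varphi_\rho(w)-C\xi .
\end{equation}

We fix such a $V$. By \eqref{e.hyp}, the $Y$-segments of any given length in $2V$ have covering number at most $(C/\eps)^{2\dim M}$. Comparing with the constant solution at the continuation $\sigma_Y$ of $\sigma$, we also get
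\begin{equation}\label{e.deep}
d(x(t),\sigma_Y)\le Ce^{-c\min(t,\tau-t)}.
\end{equation}

\subsection{Covering numbers and entropy}
For a family $\cF$ and an integer $n\ge1$, let $\cF[n]$ consist of the subsegments of length $n$ of those members of $\cF$ that have length less than $n+2$.

Suppose that $Y$-segments of integer length $n$ are cut, at arbitrary times, into $k$ parts lying in families $\cF_1,\dots,\cF_k$. Replace the time interval of the $j$th part by the largest interval with integer endpoints inside it, of length $n_j\ge0$. We call the list of these intervals the \emph{pattern}. There are at most $\binom{2n+k}{k}$ patterns, and each leaves at most $k$ unit intervals uncovered. Hence the segments with a given pattern have covering number at most
\begin{equation}\label{e.cut}
C_\eps^{\,k}\prod_{j:\,n_j\ge1}\cov(\cF_j[n_j],\eps).
\end{equation}

We use three standard facts.
\begin{enumerate}
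\item[(E1)] Let $Y^k\to Y$ in the $C^1$ topology and $t_k\to\infty$. Let $\cF_k$ be an $\eps$-separated family of $Y^k$-segments of length $t_k$, and suppose that the normalized time averages over $\cF_k$ converge to $\mu$. Then $\mu$ is $Y$-invariant and $h_\mu(Y)\ge\liminf t_k^{-1}\log\#\cF_k$. This is Misiurewicz's argument \cite[proof of Theorem 8.6]{W}, which applies unchanged to a convergent sequence of maps.
\item[(E2)] Let $\mu$ be ergodic for $Y$, and let $\cF_n$ be the segments of length $n$ that start in a fixed set of positive measure. Then $h_\mu(Y)\le\lim_{\eps\to0}\liminf_n n^{-1}\log\cov(\cF_n,\eps)$. This follows from \cite{BK}, since local entropy is flow invariant and hence almost everywhere constant.
\item[(E3)] The metric entropy of an entropy expansive system is upper semi-continuous \cite{Bo}. So its measures of maximal entropy form a nonempty compact set.
\end{enumerate}

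\section{Quantitative entropy expansiveness}\label{s.exp}

\subsection{Structure of the proof}
Two orbits in a long Bowen ball are exponentially close to each other, away from their ends, in the direction transverse to the flow. They can therefore be told apart only by a time lag. A passage near a singularity creates a noticeable lag only if its duration is at least comparable to its distance from the ends. A segment of length $t$ contains $O(\log t)$ such passages. We state the required estimates in Proposition~\ref{p.cross}, deduce Theorem~\ref{m.A}, and prove the proposition at the end of the section.

\subsection{Pieces and crossings}
By Definition~\ref{d.msh}(2) there are $T_0\ge1$ and $\gamma>0$ such that
\begin{equation}\label{e.T0}
\|\psi_t|E_p\|,\ \|\psi_{-t}|F_{X_t(p)}\|\le\tfrac1{10}e^{-\gamma t}\quad\text{if } t\ge T_0 \text{ and } p,X_t(p)\in\Lambda\setminus V.
\end{equation}
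We take $\gamma<\nu_\sigma-\lambda_\sigma$ for every active $\sigma$.

\begin{definition}
A \emph{piece} is a segment $x$ in $U$, of a field in $\cU$, with length $\tau\ge T_0$ and both endpoints outside $V$, such that $x(t)\in V$ whenever $T_0\le t\le\tau-T_0$.
\end{definition}

Every segment in $U$ of length at least $T_0$ with endpoints outside $V$ can be divided into pieces: keep cutting it into segments of the same kind for as long as possible.

If the lengths of a sequence of pieces tend to infinity while $U$ and $\cU$ shrink to $\Lambda$ and $X$, then their endpoints accumulate on $W^s(\sigma)\cap\Lambda\setminus V$ and $W^u(\sigma)\cap\Lambda\setminus V$, where $V_\sigma$ contains their middle parts. So there is $T_1>2T_0$ such that, for small $U$ and $\cU$, every piece of length $\tau>T_1$ has its middle part in $V_\sigma$ for an active $\sigma$. We call such a piece \emph{long, at $\sigma$}, and define its \emph{depth} as $D=\lambda_\sigma\tau$. For other pieces we put $D=\lambda_-\tau$. In all cases $\lambda_-\tau\le D\le\lambda_+\tau$.

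Extend $\cN=E\oplus F$ continuously to a neighborhood of $\Lambda\setminus V$. For $p$ in this neighborhood, let $S_p$ be the exponential image of a ball of small fixed radius in $\cN_p$. We write its points as $z=s+u$ with $s\in E_p$ and $u\in F_p$. A point at small distance $\eta$ from $p$ can be slid onto $S_p$ along any field in $\cU$ in time $O(\eta)$.

Let $r_0>0$ be small. Let $x$ be a piece of length $\tau$ and depth $D$, and let $p,q$ be $r_0$-close to its initial and final points. A \emph{crossing} is a segment from $S_p$ to $S_q$, of any field in $\cU$, that is $r_0$-close to $x$. Denote its endpoints by $z_0=s_0+u_0$ and $z_1=s_1+u_1$. For two crossings $y,y'$, the symbol $\Delta$ denotes differences, $\Delta\tau=|y'|-|y|$, and $\xi$ is the $C^0$ distance between their fields.

\begin{proposition}\label{p.cross}
If $U$, $\cU$ and $r_0$ are small enough, any two crossings $y,y'$ satisfy:
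\begin{enumerate}
\item[(a)] $|\Delta u_0|\le\frac14|\Delta s_0|+\frac14e^{-\gamma\tau}|\Delta u_1|+C\xi$ and
$|\Delta s_1|\le\frac14e^{-\gamma\tau}|\Delta s_0|+\frac14|\Delta u_1|+C\xi$.
\item[(b)] $|\Delta\tau|\le Ce^{D}(|\Delta s_0|+|\Delta u_1|+\xi)$ and
$d(y,y')\le C(|\Delta z_0|+|\Delta z_1|+|\Delta\tau|+\xi)$.
\end{enumerate}
If $x$ is long, at a singularity with $\lambda^c_\sigma<0$, then also:
\begin{enumerate}
\item[(c)] If $\xi=0$ and $\Delta u_1=0$, then $|\Delta s_1|\le Ce^{-\nu_\sigma\tau}|\Delta s_0|$ and $|\Delta\tau|\le C|\Delta s_0|$.
\item[(d)] Suppose that $p$ is the initial point of a long piece $x'$ at $\sigma$. If $y$ is a crossing of the same field as $x'$ with $s_0=0$, then $|u_0|\le Ce^{-\nu_\sigma\min(\tau,|x'|)}$.
\end{enumerate}
The time-reversed versions of \textup{(c)} and \textup{(d)} hold if $\lambda_\sigma^c>0$.
\end{proposition}

\subsection{Proof of Theorem~\ref{m.A}}
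Let a $Y$-segment $x$ be divided into pieces $x_0,\dots,x_{n-1}$ at times $0=t_0<\dots<t_n=t$. We always write $\tau_i$ and $D_i$ for the length and depth of $x_i$, and $d_i=\min(t_i,t-t_{i+1})$ for its distance from the ends. Since $\tau_i\ge1$, we have $\sum_ie^{-\gamma d_i/2}\le C$.

Fix $\delta>0$ much smaller than $r_0$. A $Y$-segment \emph{follows} $x$ if it is a concatenation $y_0\cdots y_{n-1}$ with $d(x_i,y_i)\le\delta$ for all $i$.

\begin{lemma}\label{l.follow}
For $\eps\le1/2$, the family of segments that follow $x$ has covering number at most $(t+2)^{C\log(1/\eps)}$ at scale $\eps$.
\end{lemma}

\begin{proof}
Call $i$ \emph{exceptional} if $D_i>\gamma d_i/2$. In that case $\tau_i\ge\max(1,cd_i)$, so there are at most $C\log(t+2)$ exceptional indices.

Let $y$ follow $x$. Slide its cut points, including both endpoints, along its orbit onto the sections $S_{x(t_i)}$. Each $y_i$ becomes a crossing; denote the cut points by $z_i=s_i+u_i$. We record, with precision $\eps$, the points $z_0,z_n$, the sliding times at the two ends, and the time $|y_0|+\dots+|y_i|$ for each exceptional $i$.

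Take two segments with the same records for $z_0$ and $z_n$. Put $\omega_i=e^{-\gamma\min(t_i,t-t_i)}$ and $Q=\max_i\max(|\Delta s_i|,|\Delta u_i|)/\omega_i$. We have $|\log(\omega_{i+1}/\omega_i)|\le\gamma\tau_i$. So Proposition~\ref{p.cross}(a) gives $|\Delta u_i|\le Q\omega_i/2$ for $i<n$ and $|\Delta s_i|\le Q\omega_i/2$ for $i>0$. Hence $Q\le C\eps$. By (b), a non-exceptional index satisfies
$$|\Delta\tau_i|\le C\eps e^{D_i-\gamma d_i}\le C\eps e^{-\gamma d_i/2},$$
and these differences add up to at most $C\eps$.

Consequently, once the earlier records are fixed, the next recorded time lies in an interval of bounded length. The number of possible records is thus at most $(C/\eps)^{C\log(t+2)}$. If two segments have the same complete record, all their corresponding cut times differ by at most $C\eps$. The second inequality in (b) then shows that they are $C\eps$-close. Replacing $\eps$ by $\eps/C$ finishes the proof.
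\end{proof}

\begin{proof}[Proof of Theorem~\ref{m.A}]
Cut $x$ at the first and last times at which it is outside $V$, if there are any. Before the first time and after the last, every $y\in B(x,\delta)$ lies in $2V$. These parts contribute a factor $(C/\eps)^{C}$. So does the middle part if it is shorter than $T_0$. Otherwise divide it into pieces. The middle part of every $y\in B(x,\delta)$ follows it, and Lemma~\ref{l.follow} applies.
\end{proof}

\subsection{Proof of Proposition~\ref{p.cross}}
If the proposition fails, there is a sequence of counterexamples in which $U$ shrinks to $\Lambda$, $\cU$ shrinks to $X$, $r_0\to0$ and $C\to\infty$. It suffices to prove the estimates along a subsequence with a fixed constant. The notation $o(\cdot)$ refers to this sequence. We may assume that $p\to\bar p$ and $q\to\bar q$, with $\bar p,\bar q\in\Lambda\setminus V$.

\smallskip\noindent\emph{Step 1: bounded lengths.}
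Suppose that $\tau\to\bar\tau<\infty$. The derivatives of the Poincar\'e maps converge to $\psi_{\bar\tau}$ at $\bar p$. Together with Gronwall's inequality this gives
$$\Delta z_1=\psi_{\bar\tau}\Delta z_0+o(|\Delta z_0|)+O(\xi),\qquad d(y,y')\le C(|\Delta z_0|+\xi).$$
Then (a) follows from \eqref{e.T0}, and (b)--(d) follow because $\tau$ is bounded.

From now on $\tau\to\infty$, and all the pieces are long at the same $\sigma$. Thus $\bar p\in W^s(\sigma)$ and $\bar q\in W^u(\sigma)$. The statement is symmetric under time reversal, so we assume $\lambda^c_\sigma<0$. Write $\nu=\nu_\sigma$.

\smallskip\noindent\emph{Step 2: the bundles at $\bar p$ and $\bar q$.}
Vectors of $T_{\bar p}W^s(\sigma)$ are contracted by $DX_t$. All other vectors grow, and their directions tend to $E^{uu}$, away from the flow direction. So $\psi_t$ contracts the space $\cN_{\bar p}\cap T_{\bar p}W^s(\sigma)$, which has dimension $\dim E$, and expands every vector outside it. By domination, $|\psi_tv|/|\psi_tv'|\to0$ for $v\in E_{\bar p}$ and $v'\notin E_{\bar p}$. Hence this space is $E_{\bar p}$.

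Similarly, the vectors at $\bar q$ that are $O(e^{\lambda_\sigma t})$ under $DX_{-t}$ form a space of dimension $\dim F+1$ containing $X(\bar q)$. All other vectors grow at least like $e^{\nu t}$, and their directions tend to $E^{ss}$. The same argument shows that this space meets $\cN_{\bar q}$ in $F_{\bar q}$.

Finally $\bar p\notin W^{ss}(\sigma)$, so the direction of $X(X_t\bar p)$ tends to $E^c$. We can therefore fix a large $T>T_0+1$ and $c_1,c_2>0$ such that
\begin{equation}\label{e.T}
\begin{aligned}
\varphi_{\nu}\big(DX_T(s+u)\big)&\ge c_1\big(|u|-\tfrac1{20}|s|\big)&&\text{on }\cN_{\bar p},\\
-\varphi_{-\nu}\big(DX_{-T}(s+u)\big)&\ge c_2\big(|s|-\tfrac1{20}|u|\big)&&\text{on }\cN_{\bar q},\\
\varphi_{-\lambda_\sigma}\big(X(X_T\bar p)\big)&>0 .
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 3: three inequalities.}
Assume $\Delta\tau\ge0$ and put $T'=|y|-T$. Note that $\Delta\tau\le2r_0\to0$.

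First compare the crossings from their starting points, by setting $w(t)=y'(t)-y(t)$ on $[T,T']$. Then
$$w(T)=DX_T\Delta z_0+o(|\Delta z_0|)+O(\xi),\qquad|w(T')|\le C(|\Delta z_1|+\Delta\tau+\xi).$$
By \eqref{e.cone} with $\rho=\nu$, we have $\varphi_\nu(w(T))\le Ce^{-\nu\tau}|w(T')|+C\xi$. With \eqref{e.T} this gives
\begin{equation}\label{e.u0}
|\Delta u_0|\le\tfrac1{10}|\Delta s_0|+Ce^{-\nu\tau}(|\Delta z_1|+\Delta\tau)+C\xi .
\end{equation}

Next compare them from their final points, by setting $w(t)=y'(t+\Delta\tau)-y(t)$. Now
\begin{align*}
w(T')&=DX_{-T}\Delta z_1+o(|\Delta z_1|)+O(\xi),\\
w(T)&=\Delta\tau\,X(X_T\bar p)+o(\Delta\tau)+O(|\Delta z_0|+\xi).
\end{align*}
By \eqref{e.cone} with $\rho=-\nu$, we have $-\varphi_{-\nu}(w(T'))\le Ce^{-\nu\tau}|w(T)|+C\xi$. With $\rho=-\lambda_\sigma$, we have $\varphi_{-\lambda_\sigma}(w(T))\le Ce^{D}(|w(T')|+\xi)$. So \eqref{e.T} gives
\begin{align}
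|\Delta s_1|&\le\tfrac1{10}|\Delta u_1|+Ce^{-\nu\tau}(|\Delta z_0|+\Delta\tau)+C\xi,\label{e.s1}\\
\Delta\tau&\le C|\Delta z_0|+Ce^{D}(|\Delta z_1|+\xi).\label{e.tau}
\end{align}

\smallskip\noindent\emph{Step 4: conclusion.}
By \eqref{e.tau}, the middle terms of \eqref{e.u0} and \eqref{e.s1} are at most
\begin{equation}\label{e.mid}
Ce^{-\nu\tau}|\Delta z_0|+Ce^{-(\nu-\lambda_\sigma)\tau}(|\Delta z_1|+\xi).
\end{equation}
Both coefficients are $o(e^{-\gamma\tau})$. Adding \eqref{e.u0} and \eqref{e.s1} gives $|\Delta z_0|+|\Delta z_1|\le2(|\Delta s_0|+|\Delta u_1|)+C\xi$. Substituting this back proves (a) and the first half of (b). The second half of (b) follows from \eqref{e.hyp} on $[T,T']$ and from Gronwall's inequality on the two remaining intervals.

Under the hypotheses of (c), \eqref{e.s1} and \eqref{e.mid} give $|\Delta s_1|\le Ce^{-\nu\tau}|\Delta s_0|+o(|\Delta s_1|)$. This is the first claim, and \eqref{e.tau} gives the second.

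Statement (d) is trivial if $|x'|$ stays bounded. Otherwise repeat the proof of \eqref{e.u0} for $w=y-x'$ on $[T,\min(|y|,|x'|)-T]$, using only that $w$ is bounded at the right endpoint. \qed

\section{Growth of orbit segments}\label{s.growth}

In this section and the next, $\Lambda$ is isolated and constants may depend on the fixed scale $\eps\le\delta$. We take $r_0$, $U$ and $\cU$ so small that $\Lambda_Y$ is also the maximal invariant set in the closed $2r_0$-neighborhood $U'$ of $U$, and stays at a definite distance from $M\setminus U$.

By Theorem~\ref{m.A}, the exponential growth rate of covering numbers of segments in $U$ is the same at all scales $\eps\le\delta$. So (E2) holds at each such scale. Since covering numbers are submultiplicative in the length, we also have
\begin{equation}\label{e.lower}
\cov(\{Y\text{-segments of length $t$ in }\Lambda_Y\},\eps)\ge e^{h(Y)t}.
\end{equation}
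This gives the lower bound in Theorem~\ref{m.B}(1).

\subsection{Shadowing and concatenation}
The \emph{data} of a crossing are its field and its coordinates $s_0,u_1$. They determine it, by Proposition~\ref{p.cross}.

\begin{lemma}\label{l.exist}
Let $y$ be a crossing that is $r_0/2$-close to the piece $x$. All data that are $ce^{-D}$-close to those of $y$, with field in $\cU$ and in the $C^0$ distance, are realized by a crossing. In the situation of Proposition~\ref{p.cross}\textup{(c)}, one may change $s_0$ by up to $c$.
\end{lemma}

\begin{proof}
Join the two sets of data by a straight path. The set of realized parameters is closed, by compactness. By Proposition~\ref{p.cross}, the crossings that realize them are $r_0/4$-close to $y$. Near such a crossing the Poincar\'e map is $C^1$, and (a) shows that $z_0\mapsto(s_0,u_1)$ has invertible derivative. By the implicit function theorem the set of realized parameters is also open.
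\end{proof}

\begin{lemma}\label{l.shadow}
Let $Y,Z\in\cU$. Let $x_0,\dots,x_{n-1}$ be $Y$-segments, where $x_i$ is $r_0/4$-close to a piece of length $\tau_i$ and depth $D_i$. Let $\omega_0,\dots,\omega_n$ be positive numbers, at least $\|Y-Z\|$, such that $x_{i-1}$ ends $\omega_i$-close to $x_i(0)$ and
$$|\log(\omega_{i+1}/\omega_i)|\le\gamma\tau_i,\qquad e_i:=e^{D_i}(\omega_i+\omega_{i+1})\le c.$$
Then there is a $Z$-segment that is a concatenation of crossings $y_0\cdots y_{n-1}$ with $d(x_i,y_i)\le Ce_i$.
\end{lemma}

\begin{proof}
Use the sections centered at the points $x_i(0)$ and at the end of $x_{n-1}$. Slide the end of each $x_i$ onto the next section. This turns it into a crossing with initial coordinate $0$ and final coordinate $O(\omega_{i+1})$.

Consider the sequences $(s_i,u_i)_{0\le i\le n}$ with $s_0=0$, $u_n=0$ and $|s_i|,|u_i|\le C_1\omega_i$. Given $C_1$, if $c$ is small, Lemma~\ref{l.exist} provides a crossing near $x_i$ with data $(Z,s_i,u_{i+1})$. Replace $(u_i,s_{i+1})$ by its other two coordinates. Comparing it with $x_i$ by Proposition~\ref{p.cross}(a), we see that the new values have norm at most $(C_1/2+C)\omega_i$ and $(C_1/2+C)\omega_{i+1}$. So for $C_1=2C$ this operation maps the set of sequences into itself. By (a) it is a contraction in the supremum norm. Its fixed point is the required segment, and (b) gives the estimate.
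\end{proof}

The next lemma joins two orbits inside a passage. The resulting jumps are much smaller than $e^{-D}$.

\begin{lemma}\label{l.splice}
Let $x,x'$ be long pieces of $Y$ at $\sigma$ whose initial points are $\eta$-close and whose final points are $\eta$-close, with $\eta\le c$. Put $\omega=Ce^{-\nu_\sigma\min(|x|,|x'|)}$. There is a $Y$-segment, $C\eta$-close to $x$ or to $x'$, that starts $\omega$-close to the start of $x$ and ends $\omega$-close to the end of $x'$.
\end{lemma}

\begin{proof}
By symmetry assume $\lambda^c_\sigma<0$. Let $p$ be the start of $x$ and $q$ the end of $x'$. Sliding the start of $x'$ onto $S_p$ gives a crossing near $x'$ with $|s_0|\le C\eta$ and $z_1=0$. By Lemma~\ref{l.exist} there is a crossing with data $(Y,0,0)$. It has the stated properties by Proposition~\ref{p.cross}.
\end{proof}

A segment divided into pieces is \emph{$H$-tame} if $D_i\le H+\gamma d_i/2$ for all $i$.

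\begin{lemma}\label{l.count}
There is $c_\eps>0$ with the following property. Let $\cF$ be a family of $H$-tame $Y$-segments, and let $G\ge0$ and $0<\omega\le c_\eps e^{-H}$. Suppose that for all $x,x'\in\cF$ one of the following holds:
\begin{itemize}
\item $x$ ends $\omega$-close to the start of $x'$;
\item some $Y$-segment starts $\omega$-close to the end of $x$, ends $\omega$-close to the start of $x'$, and is $r_0/4$-close to a piece of length at most $G$ and depth at most $H$.
\end{itemize}
Then $\cov(\cF[n],\eps)\le C(G+1)e^{h(Y)(n+G)}$ for all $n$, with $C$ independent of $H$ and $G$.
\end{lemma}

\begin{proof}
Let $\cF'$ be a maximal $\eps/2$-separated subfamily of $\cF[n]$, so that $\cov(\cF[n],\eps)\le\#\cF'$. Given a word of length $k$ in $\cF'$, line up the corresponding members of $\cF$, with connecting segments where needed. Give each cut point the weight $\omega e^{-\gamma d}$, where $d$ is its time distance from the ends of the member that contains it.

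By tameness, the sum of the $e_i$ over one member and one connecting segment is at most $C\omega e^{H}$. So for small $c_\eps$, Lemma~\ref{l.shadow} gives a $Y$-segment in $U'$ that is $\eps/10$-close to the $j$th letter of the word on an interval $[t_j,t_j+n]$. We can take $t_1=0$, and we have $n-1\le t_{j+1}-t_j\le n+G+6$.

Recording the $t_j$ with precision $c\eps$ leaves at most $(C(G+1))^k$ possibilities. Different words with the same record give $\eps/10$-separated segments, of a common length at most $k(n+G+6)$. By (E1), the exponential growth rate of separated families in $U'$ is at most $h(Y)$. Taking $k$th roots and letting $k\to\infty$ gives $\#\cF'\le C(G+1)e^{h(Y)(n+G+6)}$. Finally, $h$ is bounded on $\cU$.
\end{proof}

\subsection{Proof of Theorems~\ref{m.B}(1) and \ref{m.C}(1)}
By Theorem~\ref{m.A} it suffices to prove the upper bound for $\eps=\delta$, and we may assume that the length is an integer $n\ge2$. Remove from a segment its initial and final stays in $V$. If what remains is shorter than $T_0$, such segments contribute a bounded covering number. Otherwise divide it into pieces.

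\smallskip\noindent\emph{Visible pieces.}
Fix $\kappa\in(0,1)$ with $(1+\kappa)^3\lambda_\sigma\le\nu_\sigma$ for all active $\sigma$, and a small $a>0$. Let $\bar t_i$ be the middle time of $x_i$. Say that $x_j$ \emph{hides} $x_i$ if
$$D_j>D_i+a|\bar t_i-\bar t_j|.$$
A piece that is not hidden is \emph{visible}. Hiding is transitive and increases depth, so every hidden piece is hidden by a visible one.

Let $x_i$ be visible, and let $d_{ij}$ be the time gap between $x_i$ and another piece $x_j$. Then $D_j\le D_i+ad_{ij}+a(D_i+D_j)/(2\lambda_-)$. For small $a$ this implies
\begin{equation}\label{e.visible}
D_j\le(1+\kappa)D_i+\gamma d_{ij}/2 .
\end{equation}

\smallskip\noindent\emph{Classes and blocks.}
The \emph{level} of a piece is the integer power $L$ of $1+\kappa$ with $L\le D<(1+\kappa)L$. Fix a large $L_0>\lambda_-T_1$, and then a finite partition of $M$ into cells of small diameter $\eta$. The \emph{class} of a piece consists of its level, the cells containing its two endpoints and, if $L\ge L_0$, its singularity. There are boundedly many classes at each level, and at most $C\log n$ levels.

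A \emph{block} runs from the start of a visible piece to the end of the same or a later visible piece of the same class. Its \emph{core} is what remains when these end pieces are removed. By \eqref{e.visible}, a core is $H$-tame with $H=(1+\kappa)^2L$.

We claim that the nonempty cores of a given class satisfy the hypotheses of Lemma~\ref{l.count}, with $G$ the supremum of the lengths of pieces in the class. Let $x$ be the last piece of one block and $x'$ the first piece of another. If $L\ge L_0$, Lemma~\ref{l.splice} gives a connecting segment with $\omega=Ce^{-(1+\kappa)^3L}$. This is at most $c_\delta e^{-H}$ when $L_0$ is large. If $L<L_0$, we use $x$ itself with $\omega=\eta$, and take $\eta$ small. This proves the claim.

If $L\ge L_0$, then $G\le2L/\lambda_\sigma$, which is at most the total length of the two end pieces. If $L<L_0$, then $G$ is bounded. A single piece contributes a bounded factor to \eqref{e.cut}, since it lies in $V$ except for a bounded time. Hence a block $B$ contributes a factor at most $Cn\,e^{h(Y)|B|}$.

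\smallskip\noindent\emph{Gaps.}
Form a block from the first visible piece to the last visible piece of the same class. Continue in the same way from the next visible piece. We obtain blocks $B_1,\dots,B_q$ of distinct classes, so $q\le C\log n$. Let $L_1,\dots,L_q$ be their levels. Let $g_0,\dots,g_q$ be the lengths of the gaps before, between and after them.

Each piece $x_i$ in a gap is hidden by a visible piece $x_j$. Let $x_l$ be the visible piece adjacent to the gap on the side of $x_j$. Since $x_l$ is not hidden,
$$D_l\ge D_j-a|\bar t_j-\bar t_l|>D_i+a|\bar t_l-\bar t_i|.$$
Thus $x_i$ lies within time $CD_l$ of $x_l$. So the length of a gap is at most $C$ times the sum of the levels of the adjacent blocks.

This has two consequences. First, $L_j\le\lambda_+|B_j|$ gives $\sum g_j\le C\sum|B_j|$, and hence $\sum g_j\le\theta n$ for a fixed $\theta<1$. Second, the levels lie in a geometric progression and each occurs boundedly often, so $\sum g_j^{1/2}\le Cn^{1/2}$. By H\"older's inequality, for small $\beta>0$,
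\begin{equation}\label{e.gaps}
\sum_jg_j^{1-\beta}\le(\theta n)^{1-2\beta}(Cn^{1/2})^{2\beta}\le\theta'n^{1-\beta},\qquad\theta'<1 .
\end{equation}

\smallskip\noindent\emph{Induction.}
Put $b(n)=\log N_Y(n,\delta)-h(Y)n$. There are at most $e^{C\log^2n}$ choices for the pattern and the list of classes. So \eqref{e.cut} and \eqref{e.gaps} give
$$b(n)\le C\log^2n+\max\sum_jb(n_j),$$
where the maximum is over lists of positive integers with $\sum n_j^{1-\beta}\le\theta'n^{1-\beta}$. Also $b(1)\le C$. By induction $b(n)\le C'n^{1-\beta}$ for a large $C'$ independent of $Y$. This proves Theorem~\ref{m.B}(1). \qed

\begin{proof}[Proof of Theorem~\ref{m.C}\textup{(1)}]
Let $\xi=\|Y-Z\|$ be small and $t=c|\log\xi|$. By Gronwall's inequality, every $Y$-segment of length $t$ in $\Lambda_Y$ is $\delta/4$-close to a $Z$-segment of length $t$ in $U$. By \eqref{e.lower},
$$e^{h(Y)t}\le N_Z(t,\delta/2)\le e^{h(Z)t+Ct^{1-\beta}}.$$
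Hence $h(Y)-h(Z)\le Ct^{-\beta}$, and we may exchange $Y$ and $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{m.B}(2)}
Let $\ell_Y(p)=-\log\min_\sigma d(p,\sigma_Y)$, with $\ell_Y=-\infty$ if $\Lambda$ has no singularities. Along regular $Y$-orbits, $\ell_Y$ is Lipschitz in time with a uniform constant. Let $a>0$ be small and $H\ge1$.

A time $t$ of a $Y$-segment $x$ is \emph{$R$-exposed} if $\ell_Y(x(t'))\ge H+a|t-t'|$ for some time $t'$ of $x$ with $|t-t'|\ge R$. In that case $\ell_Y\ge H+aR/2$ on a fixed proportion of the interval between $t$ and $t'$. The Hardy--Littlewood maximal inequality gives
\begin{equation}\label{e.max}
\Leb\{t:\ t\text{ is $R$-exposed}\}\le C\Leb\{t:\ \ell_Y(x(t))\ge H+aR/2\},
\end{equation}
with $C$ independent of $H$ and of $R\ge0$.

\smallskip\noindent\emph{Good times.}
Consider the open sets
$$\Gamma_R=\{p:\ \ell_X(X_tp)<H+a|t|\text{ for }|t|\le R\},$$
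and let $\Gamma=\bigcap_R\Gamma_R$. Integrating \eqref{e.max}, for $0$-exposed times, over long segments shows that $\mu(M\setminus\Gamma)\le C\mu\{\ell_X\ge H\}$ for every $X$-invariant probability $\mu$.

Let $\mathcal M$ be the set of measures of maximal entropy of $X|_\Lambda$. It is compact by (E3). Since $h(X)>0$, its elements give no mass to the singularities, and therefore do not give full mass to $\overline V$. By compactness, $\sup_{\mathcal M}\mu(\overline V)<1$ and $\sup_{\mathcal M}\mu\{\ell_X\ge H\}\to0$ as $H\to\infty$. Fix $H$ such that $\mu(\Gamma\setminus\overline V)>0$ for all $\mu\in\mathcal M$.

For a small $\eta$ to be fixed below, choose open balls $O_1,\dots,O_m$ of diameter at most $\eta$ such that $O=\bigcup_jO_j\setminus\overline V$ satisfies
\begin{equation}\label{e.O}
\mu(\Gamma\cap O)>0\quad\text{for all }\mu\in\mathcal M .
\end{equation}
A finite cover of $\Lambda$ has this property. If $\mathcal M$ has finitely many ergodic elements, one ball for each of them is enough.

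A time $t$ of a $Y$-segment $x$ in $U$ is \emph{good of type $j$} if $x(t)\in\overline{O_j}\setminus V$ and $\ell_Y(x(t'))\le H+a|t-t'|$ for all times $t'$ of $x$. Let $\mathcal L_j$ be the family of segments whose first and last times are both good of type $j$. Let $\mathcal B$ be the family of segments with no interior good time.

\begin{lemma}\label{l.loops}
For small $\eta$ and $\cU$, and for all $Y\in\cU$ and $n\ge1$,
$$\cov(\mathcal L_j[n],\eps)\le Ce^{h(Y)n},\qquad\cov(\mathcal B[n],\eps)\le Ce^{(h(Y)-c)n}.$$
\end{lemma}

\begin{proof}
We may assume $n\ge T_0$. Divide $x\in\mathcal L_j$ into pieces. At the middle time of a long piece, \eqref{e.deep} gives
$$c\tau_i-C\le\ell_Y(x(\bar t_i))\le H+a(d_i+\tau_i/2).$$
For $a$ small, independently of $H$, it follows that $x$ is $H'$-tame for some $H'$ depending on $H$. Choose $\eta\le c_\eps e^{-H'}$. Then Lemma~\ref{l.count}, with $G=0$, gives the first bound.

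By Theorem~\ref{m.C}(1), it suffices to prove the second bound with $h(X)$ in place of $h(Y)$. If it fails, there are $Y^k\to X$, $n_k\to\infty$ and $\eps/2$-separated subfamilies of the corresponding $\mathcal B[n_k]$ whose exponential growth rate is at least $h(X)$. By (E1), a subsequence of their time averages converges to some $\mu\in\mathcal M$. Put $c_1=\mu(\Gamma\cap O)$, which is positive by \eqref{e.O}.

Given $R$, take an open set $O'$ with closure in $\Gamma_R\cap O$ and $\mu(O')>c_1/2$. For large $k$, an interior time at which a segment of $\mathcal B$ is in $O'$ satisfies the inequality defining good times for $|t-t'|\le R$. It is not good, so it is $R$-exposed. Averaging \eqref{e.max} and letting $k\to\infty$ gives $c_1/2\le C\mu\{\ell_X\ge aR/2\}$. This is false for large $R$.
\end{proof}

Now take any segment of length $n$ in $U$. The good times of each type form a closed set. Cut at the first good time and at the last good time of the same type, and repeat with the types not yet used. This produces at most $m$ parts in the families $\mathcal L_j$, and at most $m+1$ other parts.

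The other parts lie in $\mathcal B$. Indeed, each of their endpoints is a good time or an endpoint of the whole segment. So a time that is good for such a part is good for the whole segment, and by construction there is none in its interior.

Let $n'_0,\dots,n'_m$ be the integer lengths that the pattern assigns to the parts in $\mathcal B$. For given values of these lengths there are at most $Cn^{m-1}$ patterns, because the sum of the remaining lengths is then fixed up to a bounded error. By \eqref{e.cut} and Lemma~\ref{l.loops},
$$N_Y(n,\eps)\le Cn^{m-1}e^{h(Y)n}\sum_{n'_0,\dots,n'_m\ge0}e^{-c(n'_0+\dots+n'_m)}\le Cn^{m-1}e^{h(Y)n}.$$
This completes the proof of Theorem~\ref{m.B}. \qed

\section{H\"older continuity of topological entropy}\label{s.cont}

We prove Theorem~\ref{m.C}(2). Fix a small $\eta\le\delta$, as required in Lemma~\ref{l.runs} below. Let $m$ be given by Theorem~\ref{m.B}(2) at scale $\eta/2$; the bound then holds at all larger scales. Let $\alpha\in(0,1]$ satisfy $\alpha m\lambda_+<h(X)$. When $m$ is the number of ergodic measures of maximal entropy, this covers every $\alpha$ in the theorem, since $\lambda_+$ can be chosen close to $\lambda$. By Theorem~\ref{m.C}(1), we can shrink $\cU$ and fix $\alpha'>\alpha$ such that $\alpha'm\lambda_+<h(Y)$ for all $Y\in\cU$.

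Let $Y,Z\in\cU$, with $\xi=\|Y-Z\|>0$ small. Let $\mu$ be an ergodic measure of maximal entropy of $Y$ on $\Lambda_Y$.

\subsection{Long passages are rare}
For an integer $T\ge1$, let $f(T)$ be the number per unit time of maximal stays in $V$ of length at least $T+2$, along a $\mu$-typical orbit. It exists by the ergodic theorem.

\begin{lemma}\label{l.tail}
$f(T)\le Ce^{-h(Y)T/m}$.
\end{lemma}

\begin{proof}
Suppose $f=f(T)>0$. On a set of positive measure and for all large $n$, the orbit segment of length $n$ lies in $V$ during $k=\lfloor fn/2\rfloor$ disjoint integer intervals of length $T$. There are at most $\binom nk$ choices of these intervals, and each interval contributes a bounded factor to the covering number.

Apply Theorem~\ref{m.B}(2) to the $k+1$ complementary intervals. Their lengths $n_j$ add up to $n-kT$, so $\prod(n_j+1)\le(Cn/k)^{k+1}$. The total covering number is therefore at most $(Cn/k)^{m(k+1)}e^{h(Y)(n-kT)}$. By (E2),
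$$h(Y)\le h(Y)+\tfrac f2\big(m\log(C/f)-h(Y)T\big),$$
which is the assertion.
\end{proof}

\subsection{Short passages persist}
Let $T_*$ be the largest integer with $\xi e^{\lambda_+T_*}\le\eta$. A \emph{run} is a segment in $\Lambda_Y$ divided into pieces shorter than $T_*$. Lemma~\ref{l.shadow} applies to a run with all $\omega_i=\xi$, so that $e_i=2\xi e^{D_i}\le2\eta$. It gives a $Z$-segment, the \emph{shadow} of the run, which lies in $U$ if $\eta$ is small. The shadow is longer than the run by at most the integer $l=\lceil C\sum e_i\rceil$, which we call the \emph{lag}. For small $\eta$, a run of length $t$ has lag at most $t+1$.

\begin{lemma}\label{l.runs}
If $\eta$ is small, the runs of length at most $t$ and lag $l$ have covering number at most $(t+2)^Ce^{h(Z)(t+l)}$ at scale $\delta/2$.
\end{lemma}

\begin{proof}
Sort the shadows by length with precision $c\eta$ and apply Theorem~\ref{m.B}(2) to $Z$. This covers them by $(t+2)^Ce^{h(Z)(t+l)}$ families of diameter $\eta$. By Lemma~\ref{l.follow}, it suffices to show that if two runs $x,x'$ have $\eta$-close shadows, then $x'$ follows $x$.

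Match each piece of a run affinely with the corresponding part of its shadow, and match the two shadows affinely. The composition is an increasing map $\vartheta:[0,|x|]\to[0,|x'|]$, with slopes in $[1/2,2]$, such that $d(x(t),x'(\vartheta(t)))\le C\eta$.

Let $I$ be the time interval of a piece of $x$. The oscillation of $\vartheta(t)-t$ on $I$ is at most $C\eta$ times the number of pieces of $x'$ that meet $\vartheta(I)$. This number is bounded. Indeed, by \eqref{e.deep}, $x(t)\in\frac12V$ for $t\in I$ outside a bounded neighborhood of $\partial I$, while the cut points of $x'$ lie outside $V$ and are at least $T_0$ apart in time. Hence $x'|_{\vartheta(I)}$ is $C\eta$-close to $x|_I$, and we take $C\eta\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m.C}\textup{(2)}]
Take a $\mu$-typical segment of length $n$, remove its initial and final stays in $V$, and divide the rest into pieces. Distinct pieces longer than $2T_0$ contain distinct maximal stays in $V$. So by Lemma~\ref{l.tail} there is a set of positive measure on which, for all large $n$ and all integers $1\le T\le T_*$, at most $Ce^{-\alpha'\lambda_+T}n$ pieces have length at least $T$.

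Cut out the pieces of length at least $T_*$. Each contributes a bounded factor to \eqref{e.cut}, and what remains consists of runs. The total number of parts is at most $k=\lceil C\xi^{\alpha'}n\rceil$. For $T\le T_*$ we have $\xi e^{\lambda_+T}\le(\xi e^{\lambda_+T})^\alpha$. Hence the sum of the lags is at most
$$k+Cn\sum_{T\le T_*}\xi e^{\lambda_+T}e^{-\alpha'\lambda_+T}\le k+C\xi^\alpha n .$$

There are at most $(Cn/k)^{Ck}$ choices for the pattern, the kind of each part and the list of lags. By the inequality of arithmetic and geometric means, the product of the polynomial factors from Lemma~\ref{l.runs} is also at most $(Cn/k)^{Ck}$. By \eqref{e.cut}, the logarithm of the covering number of our segments at scale $\delta$ is at most
$$h(Z)\,(n+C\xi^\alpha n+Ck)+Ck\log(Cn/k).$$
Now (E2) gives
$$h(Y)\le h(Z)+C\xi^\alpha+C\xi^{\alpha'}|\log\xi|\le h(Z)+C\xi^\alpha .$$
Exchanging $Y$ and $Z$ finishes the proof.
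\end{proof}

\appendix
\section{On the optimality of the estimates}

We prove Theorem~\ref{m.D}. As in the geometric Lorenz model \cite{GW}, the examples consist of boxes carrying linear vector fields, joined by flow tubes with constant travel times. Doubling a compact neighborhood and cutting off the field places them on closed manifolds.

In every tube one coordinate $s$ is transformed independently of the others. So the $s$ direction, and the hyperplane spanned by the flow and the other coordinate directions, are invariant there. In the unperturbed sets below no orbit passes completely through a box. This splitting then extends by invariance to a continuous splitting, equal to $\mathbb R\partial_s\oplus\ker ds$ at the singularities. By the semi-uniform subadditive ergodic theorem \cite{SS}, sectional hyperbolicity can be checked on the Lyapunov exponents of ergodic measures.

\subsection{A chain of horseshoes: proof of Theorem~\ref{m.D}(2)}
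Put $t_0=(\log2)/h$ and $K=e^{\chi t_0}$. Take $\chi$ so large that $K\ge10$ and $\frac hm(\frac1\lambda+\frac1\chi)<\alpha$. Let $R_1,\dots,R_m$ be copies of the square $|s|,|u|\le1$. On the strips $H_j=\{|u-j/3|\le1/K\}$, $j=0,1,2$, consider the maps
$$(s,u)\mapsto\big(s/K+j/3,\ K(u-j/3)\big).$$
Tubes of time $t_0$ realize these maps from $H_0,H_1\subset R_i$ to $R_i$, and from $H_2\subset R_i$ to $R_{i+1}$. Here $R_{m+1}$ is the face $\{w=1\}$ of a cube with the field $(\dot s,\dot w,\dot u)=\lambda(-2s,-w,2u)$. A last tube carries a neighborhood of the center of the face $\{u=1\}$ to $R_1$ by
$$(s,w)\mapsto(s/K+2/3,\ \xi-w).$$
This defines a family $X+\xi W$, with $W$ supported near the last tube.

Points of a square with $u<0$ escape. So for $\xi=0$, every orbit that passes completely through the cube escapes. The maximal invariant set is isolated. It consists of $m$ horseshoes of entropy $h$, an active singularity with $\lambda^c_\sigma=-\lambda$, and orbits connecting them. The exponents of its ergodic measures are $(-\chi,0,\chi)$ or $(-2\lambda,-\lambda,2\lambda)$. So it is sectional hyperbolic, and it has exactly $m$ ergodic measures of maximal entropy.

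For $\xi>0$, let $n$ be the least integer with $K^{-n}\le\xi/2$. Orbits leaving the cube with $|\xi-w|\le K^{-n}$ have spent time at most $\lambda^{-1}\log(2/\xi)$ in it. After $n$ turns through $H_0$ they stretch across $R_1$. So for all $n_1,\dots,n_m\ge0$ there are $2^{n_1+\dots+n_m}$ full branches from $R_1$ to itself that make $n_i$ free turns in $R_i$ and then pass once through the cube. Their times are at most $t_0\sum n_i+T$, where
$$T=(1/\lambda+1/\chi)\log(1/\xi)+C .$$

These branches can be freely concatenated. Hence $h'=h(X+\xi W)$ satisfies
$$e^{-h'T}\Big(\sum_{j\ge0}2^je^{-h'jt_0}\Big)^m\le1 .$$
It follows that $(h'-h)t_0\ge e^{-h'T/m}$. Since $h'\to h$ by Theorem~\ref{m.C}, we get $(h'-h)/\xi^\alpha\to\infty$. \qed

\subsection{A four-dimensional model}
Put $A=4r+2$ and take a finite directed graph. To each vertex attach a box $|s|,|w|,|u|\le1$, $|v|\le4$, with the field
$$(\dot s,\dot w,\dot u,\dot v)=(-2s,-w,Au,2v).$$
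For the edges $e$, choose distinct numbers $a_e\in[1,2]$ and distinct numbers $b_e\in[0,1/2]$. A tube of time one carries a small neighborhood of $(s,w,v)=(0,0,a_e)$ in the face $\{u=1\}$ at the initial vertex of $e$ to the face $\{w=1\}$ at its terminal vertex. It sends $(s,w,v)$ to the point with $(s,u,v)$-coordinates
$$(s+b_e,\ w-g(v),\ v-a_e).$$
Here $g$ is a small $C^r$ function. The resulting field $X^g$ is obtained from $X^0$ by adding $-g(v)\partial_w$, multiplied by a bump function, in the tubes. So it is $C^r$ and depends affinely on $g$.

An orbit that passes through a box and leaves it with coordinates $(w,v)$ has $w>0$, and has spent time $-\log w$ there. If it arrived through the edge $e$, its previous exit had coordinates
\begin{equation}\label{e.back}
v'=a_e+vw^2,\qquad w'=w^A+g(v').
\end{equation}
For $g=0$ it follows that the maximal invariant set consists of the singularities and one connecting orbit for each edge. This set is isolated and sectional hyperbolic. Hence so is the maximal invariant set of $X^g$ when $g$ is $C^1$ small.

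\subsection{An oscillating loop: proof of Theorem~\ref{m.D}(1)}
Take one vertex and one edge, with $a_e=1$ and $b_e=0$. Let $g(1+z)=\frac12z^{2r+1}\sin(1/z)$ near $z=0$, which is $C^r$. Let $\Lambda$ be the singularity together with its homoclinic orbit.

Follow backward the orbits in $\{s=0\}$ that leave the box at $(w,v)=(e^{-\tau_0},1)$. By \eqref{e.back}, their successive passage times satisfy
$$v_{j+1}=1+v_je^{-2\tau_j},\qquad\tau_{j+1}=A\tau_j-\log\Big(1+\tfrac12v_j^{2r+1}\sin\big(e^{2\tau_j}/v_j\big)\Big).$$
Fix $\eta>0$ much smaller than $\delta$, with $(A+1)\eta\le1/3$. For $\eps\ll\eta$ put $T_j=A^j\log(1/\eps)$.

We claim that for any closed intervals $I_j\subset[T_j-\eta,T_j+\eta]$ of lengths $2^{-j}\eps$, $0\le j\le k$, some orbit has $\tau_j\in I_j$ for all $j$. Suppose that on an interval of values of $\tau_0$ we have $\tau_i\in I_i$ for $i\le j$, and that $\tau_j$ covers $I_j$. There $0\le\log v_j\le2^{-j}\eps$, so the phase $e^{2\tau_j}/v_j$ varies by more than $2\pi$. Hence $\tau_{j+1}-A\tau_j$ takes values below $-1/3$ and above $1/3$. So $\tau_{j+1}$ covers $[T_{j+1}-\eta,T_{j+1}+\eta]$, and it maps some subinterval onto $I_{j+1}$. The claim follows by induction.

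The $k+1$ partial sums $\sum_{i\le j}(\tau_i-T_i)$ can thus be prescribed arbitrarily in $[-\eta/4,\eta/4]$, up to an error $2\eps$. Prescribe them on a grid of mesh $10\eps$. We obtain at least $(c\eta/\eps)^{k+1}$ segments of the common length $t=\sum_{j\le k}(T_j+1)-1/2$. They are $C\eta$-close to one another. They are also $c\eps$-separated, since any two enter the box at times differing by at least $6\eps$ at some passage. For small $\eps$ they lie in $U$. Finally $\log t\le Ck$ for large $k$, which gives the stated bound. \qed

\subsection{Zero entropy: proof of Theorem~\ref{m.D}(3)}
Take vertices $1,\dots,K$, with $K$ large and two edges for each ordered pair of vertices. We prescribe the passage times along every path, and then find a function $g$ that produces them.

\smallskip\noindent\emph{Passage times.}
Let $e_0e_1\cdots$ be an infinite path, and let $i_n$ be the initial vertex of $e_n$. Put $P_0=\{0,1,2,\dots\}$. Obtain $P_{k+1}$ by removing from $P_k$ every $n$ whose successor $n'$ in $P_k$ satisfies $i_{n'}=i_n+(-1)^k$. Among any $K$ consecutive elements of $P_k$, at least one remains. The \emph{rank} of $n$ is $\sup\{k:n\in P_k\}$. It depends only on $e_ne_{n+1}\cdots$.

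Put $Q=4K(r+2)$ and $T_k=TQ^k$, with $T$ large. Let $w_n=e^{-T_k}$ if $n$ has rank $k$, and $w_n=0$ if its rank is infinite. Let $v_n\in[1,3]$ be the bounded solution of $v_n=a_{e_n}+v_{n+1}w_{n+1}^2$. The sum of $-\log w_n$ over a string of consecutive positions of rank less than $k$ is at most $L_k$, where $L_0=0$ and $L_{k+1}=K(L_k+T_k)$. By induction $L_k\le T_k/(2r+4)$.

\smallskip\noindent\emph{The function $g$.}
We claim that any two paths satisfy
\begin{equation}\label{e.flat}
|w_0-w_0'|+|w_1^A-(w_1')^A|\le C|v_0-v_0'|^{r+2},
\end{equation}
with $C$ independent of large $T$. This is clear if $e_0\ne e_0'$. Otherwise let $n\ge1$ be the first position with $(e_n,w_n)\ne(e_n',w_n')$. Distinct values of $w$ have a large ratio and the $a_e$ are distinct, so
$$|v_0-v_0'|=(w_1\cdots w_{n-1})^2\,|v_nw_n^2-v_n'(w_n')^2|\ge c\big(w_1\cdots w_{n-1}\max(w_n,w_n')\big)^2 .$$
If $w_1\ne w_1'$, then $n=1$, and this bounds the second term of \eqref{e.flat} because $A\ge2(r+2)$.

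Suppose now that $w_0=e^{-T_k}>w_0'$. No position in $[1,n]$ has rank at least $k$ in both paths. Indeed, the first such position would be the successor of $0$ in $P_k$ for both, with the same vertex, and then $0$ would have rank $k$ in both. Hence $|v_0-v_0'|\ge ce^{-2L_k}\ge cw_0^{1/(r+2)}$. This proves \eqref{e.flat}.

So $g(v_0)=w_0-w_1^A$ is well defined on the set of all values $v_0$. It satisfies $|g|\le e^{-T}$ and $|g(v)-g(v')|\le Ce^{-T/(r+2)}|v-v'|^{r+1}$. By Whitney's extension theorem \cite[Chapter VI]{St}, applied with vanishing derivatives, it extends to a $C^r$ function whose norm tends to $0$ as $T\to\infty$. Fix a large $T$, and define $X$ and $W$ by $X+\xi W=X^{g+\xi}$.

Replace $w$ by $\max(w,0)$ on the right of \eqref{e.back}. For small $|w|$ and $v\in[1,3]$, the resulting maps are contractions of ratio at most $1/3$. So for small $\xi\ge0$, each path has a unique solution $(w_n^\xi,v_n^\xi)$ in this region, for the function $g+\xi$. For $\xi=0$ it is the prescribed one. The two solutions differ by at most $3\xi/2$, and therefore
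\begin{equation}\label{e.shift}
w_n^\xi\ge w_n+\xi/2 .
\end{equation}

\smallskip\noindent\emph{Entropy.}
For $\xi=0$, an orbit of the maximal invariant set with infinitely many future passages has the prescribed passage times. The lower density of $P_k$ is at least $K^{-k}$, and $T_kK^{-k}\to\infty$. So the mean passage time is infinite, and invariant measures give no mass to the tubes. They are thus carried by the singularities, and $h(X)=0$.

Now let $\xi=2e^{-T_k}$. By \eqref{e.shift} every two-sided path is realized by an orbit, whose $s$ coordinate is determined by the past. A position of rank $l$ takes time at most $T_{\min(l,k)}$.

Start from a constant sequence of vertices. For $l=k-1,\dots,0$ in turn, replace each letter $j$ by $1,2,\dots,j$ if $l$ is even, and by $K,K-1,\dots,j$ if $l$ is odd. The letters inserted at step $l$ have rank $l$. At every step after the first, at least half of the letters are replaced by at least $K/2$ letters each. We obtain a periodic sequence, repeating a word of length $n_k\in[(K/4)^{k-1},K^k]$ that has exactly one position of rank at least $k$.

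This word is traversed in time at most $L_k+T_k+n_k\le3T_k$, and it allows $2^{n_k}$ choices of edges. Hence
$$h(X+\xi W)\ge\frac{n_k\log2}{3T_k}\ge c\,\big(16(r+2)\big)^{-k}\ge c\,|\log\xi|^{-\beta_K},\qquad\beta_K=\frac{\log(16(r+2))}{\log(4K(r+2))}.$$
Choosing $K$ with $\beta_K<\beta$ and letting $k\to\infty$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{BD} C. Bonatti and A. da Luz, \emph{Star flows and multisingular hyperbolicity}, J. Eur. Math. Soc. 23 (2021).
\bibitem{Bo} R. Bowen, \emph{Entropy-expansive maps}, Trans. Amer. Math. Soc. 164 (1972).
\bibitem{BK} M. Brin and A. Katok, \emph{On local entropy}, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983.
\bibitem{BCS} J. Buzzi, S. Crovisier and O. Sarig, \emph{Strong positive recurrence and exponential mixing for diffeomorphisms}, preprint, 2025.
\bibitem{CLYZ} S. Crovisier, A. da Luz, D. Yang and J. Zhang, \emph{On the notions of singular domination and (multi-)singular hyperbolicity}, arXiv:2003.07099.
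\bibitem{DM} N. Dobbs and N. Mihalache, \emph{Diabolical entropy}, arXiv:1610.02563.
\bibitem{GW} J. Guckenheimer and R. F. Williams, \emph{Structural stability of Lorenz attractors}, Publ. Math. IH\'ES 50 (1979).
\bibitem{K} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980).
\bibitem{KKPW} A. Katok, G. Knieper, M. Pollicott and H. Weiss, \emph{Differentiability and analyticity of topological entropy for Anosov and geodesic flows}, Invent. Math. 98 (1989).
\bibitem{LTTY} G. Liao, H. Tao, Y. Tong and J. Yang, \emph{Continuity properties of partial entropy}, arXiv:2605.13273.
\bibitem{Li} D. Lind, \emph{Perturbations of shifts of finite type}, SIAM J. Discrete Math. 2 (1989).
\bibitem{Lo} E. N. Lorenz, \emph{Deterministic nonperiodic flow}, J. Atmospheric Sci. 20 (1963).
\bibitem{MM} R. Metzger and C. Morales, \emph{Sectional-hyperbolic systems}, Ergodic Theory Dynam. Systems 28 (2008).
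\bibitem{MPP} C. Morales, M. J. Pacifico and E. Pujals, \emph{Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers}, Ann. of Math. 160 (2004).
\bibitem{PYY1} M. J. Pacifico, F. Yang and J. Yang, \emph{Entropy theory for sectional hyperbolic flows}, arXiv:1901.07436.
\bibitem{PYY2} M. J. Pacifico, F. Yang and J. Yang, \emph{An ergodic spectral decomposition theorem for singular star flows}, arXiv:2506.19989.
\bibitem{PYYZ} M. J. Pacifico, F. Yang, J. Yang and R. Zheng, \emph{Komuro expansivity and periodic orbit growth for multi-singular hyperbolic flows}, arXiv:2608.02186.
\bibitem{SYY} Y. Shi, F. Yang and J. Yang, \emph{A countable partition for singular flows, and its application on the entropy theory}, arXiv:1908.01380.
\bibitem{Sh} L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. 3 (1967).
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
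\bibitem{SS} R. Sturman and J. Stark, \emph{Semi-uniform ergodic theorems and applications to forced systems}, Nonlinearity 13 (2000).
\bibitem{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.
\end{thebibliography}

\end{document}
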